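\documentclass[a4paper]{amsart}
\usepackage[mathscr]{euscript}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{notes}[theorem]{Notes}
\newtheorem{finalremarks}[theorem]{Final remarks}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\M}{\mathscr M}
\newcommand{\Cc}{\mathscr C}
\newcommand{\Gc}{\mathscr G}
\newcommand{\Ec}{\mathscr E}
\newcommand{\Nc}{\mathscr N}
\newcommand{\Oc}{\mathscr O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\luc}{\mathscr{LUC}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\dm}{\mathbin{\lozenge}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

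\title[Beurling algebras with arbitrary weights]{Topological centres and strong Arens irregularity of Beurling algebras with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been known for twenty years that a Beurling algebra $L^1(G,w)$ may be Arens regular, strongly Arens irregular, or neither. The weights of the first kind were characterized by Craw and Young. For the second kind only sufficient conditions have been available, all of them forms of diagonal boundedness.

We determine the topological centres of $L^1(G,w)^{**}$ for every locally compact group $G$ and every weight $w$. Each centre is the direct sum of $L^1(G,w)$ and an explicit ideal with zero square. We deduce a condition on the weight which is necessary and sufficient for strong Arens irregularity. If $G$ is not $\sigma$-compact, then $L^1(G,w)$ and the weighted measure algebra $M(G,w)$ are strongly Arens irregular for all weights. We also construct a Beurling algebra which is left but not right strongly Arens irregular, one whose centre is not a sublattice of the second dual, and one which is strongly Arens irregular although its dual admits no factorization at infinity.
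\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The second dual of a Banach algebra $\A$ carries two extensions of the product, $\bx$ and $\dm$, both due to Arens \cite{Arens}. The first topological centre $Z_1(\A^{**})$ consists of the elements $\Phi$ with $\Phi\bx\Psi=\Phi\dm\Psi$ for all $\Psi$. The second centre $Z_2(\A^{**})$ is defined with $\Phi$ on the right. Both lie between $\A$ and $\A^{**}$. The algebra is \emph{Arens regular} when they equal $\A^{**}$. Following Dales and Lau \cite{DL}, it is \emph{left} (\emph{right}) \emph{strongly Arens irregular} when $Z_1(\A^{**})=\A$ (when $Z_2(\A^{**})=\A$), and \emph{strongly Arens irregular} when both hold.

Without a weight, convolution algebras are at the second extreme. For $L^1(G)$ this was proved by I\c{s}\i k, Pym and \"Ulger \cite{IPU} when $G$ is compact, and by Lau and Losert \cite{LL} in general. For $M(G)$ it is the Ghahramani--Lau conjecture, proved by Losert, Neufang, Pachl and Stepr\=ans \cite{LNPS}.

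A weight changes the picture. Craw and Young \cite{CY} characterized Arens regularity of weighted algebras by the vanishing of the iterated limits of
\[
\Omega(s,t)=\frac{w(st)}{w(s)w(t)} .
\]
Dales and Lau began the systematic study of the centres in \cite{DL}, and found that both extremes and intermediate cases occur already on $\Z$. This leaves two problems: to compute the centres for a general weight, and to find the weights for which the algebra is strongly Arens irregular.

The general results obtained since then give sufficient conditions. Neufang \cite{N08} proved strong Arens irregularity when $w(t)w(t^{-1})$ is bounded on a set whose compact covering number is that of $G$; see also \cite{DL}. Dales and Dedania \cite{DD} weakened this kind of hypothesis on subsemigroups of the discrete real line. For weights with $\inf\Omega>0$, Filali and Salmi \cite{FS} found finite sets determining the centres, and Filali and Galindo \cite{FG} treated $M(G,w)$ under a cardinality restriction on $G$.

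In this paper we solve both problems for $L^1(G,w)$, with no assumption on the locally compact group or on the weight. We prove that
\[
Z_1(L^1(G,w)^{**})=L^1(G,w)\oplus\Nc ,
\]
where $\Nc$ is an explicit space of functionals which live at infinity and annihilate all other such functionals. The space $\Nc$ is zero if $G$ is not $\sigma$-compact. In general, it is non-zero exactly when $L^1(G,w)$ contains a sequence of positive functions satisfying two norm conditions on their right translates. We call such sequences \emph{dissipative}. The first condition is the vanishing of an iterated limit of $\Omega$. The second is a form of uniform integrability, and it cannot be replaced by the vanishing of the other iterated limit. The reason is that an element can be central through cancellation while its modulus is not.

The paper is organized as follows. Section~\ref{basic} fixes the notation. In Section~\ref{fact} we prove factorization lemmas valid for all weights, and use them to control central elements at infinity. The centres are computed in Section~\ref{centres}, where $M(G,w)^{**}$ and $\luc(G,w^{-1})^*$ are also treated. Section~\ref{crit} contains the criterion for strong Arens irregularity, and Section~\ref{appl} applies it to three weights with new behaviour.

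\section{Some basic definitions and notation}\label{basic}

Throughout, $G$ is a locally compact group with a left Haar measure. For $X\subseteq G$, $\kappa(X)$ is the least number of compact sets covering $X$. A \emph{weight} is a continuous function $w:G\to(0,\infty)$ with $w(e)=1$ and $w(st)\le w(s)w(t)$. We work with first centres only. The statements on second centres follow on replacing $G$ by its opposite group.

\subsection{The weight at infinity}
Put $d(s)=w(s)w(s^{-1})$. Submultiplicativity gives, for $s,t,v\in G$,
\begin{equation}\label{om}
\max\Big\{\frac1{d(s)},\frac1{d(t)}\Big\}\le\Omega(s,t)\le1,\qquad
\frac1{d(v)}\le\frac{\Omega(vs,t)}{\Omega(s,t)}\le d(v).
\end{equation}
So the functions $\Omega(\cdot,t)$ are equicontinuous. Let $\Gc$ be the set of their cluster points as $t\to\infty$, for uniform convergence on compact sets, and let $\Cc$ be the closed convex hull of $\Gc$. Both sets are compact by Ascoli's theorem, and both are empty if $G$ is compact. For non-compact $G$ and $0\le p\in L^1(G)$,
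\begin{equation}\label{limsup}
\limsup_{t\to\infty}\int\Omega(s,t)p(s)\,ds=\max_{g\in\Cc}\int g(s)p(s)\,ds .
\end{equation}

\subsection{The algebras}
Multiplication by $w$ is an isometry of $M(G,w)$ onto $M(G)$ which carries $L^1(G,w)$ onto $L^1(G)$; see \cite{Stokke} for the definition of $M(G,w)$. We use it to move the weight from the norm into the product. Thus $\M$ denotes $M(G)$ with the product
\[
\int\psi\,d(ab)=\iint\psi(st)\,\Omega(s,t)\,da(s)\,db(t)\qquad(\psi\in C_0(G)),
\]
and $\A$ denotes its ideal $L^1(G)$. The letter $\B$ stands for either $\A$ or $\M$, and $*$ is reserved for ordinary convolution. Note that $a\delta_t=(\Omega(\cdot,t)a)*\delta_t$ and $\delta_s\delta_t\le\delta_{st}$. For $a\in\A$, the map $t\mapsto a\delta_t$ is norm continuous and $a\mu=\int a\delta_t\,d\mu(t)$ for $\mu\in\M$. We fix an approximate identity $(e_i)$ of $\A$ made of probability densities whose supports shrink to $e$.

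For $f\in\B^*$, $a\in\B$, $\mu\in\M$ and $\Phi,\Psi\in\B^{**}$, put
\[
\la\mu\cdot f,a\ra=\la f,a\mu\ra,\qquad \la f\cdot\mu,a\ra=\la f,\mu a\ra,\qquad
\la\Phi\mu,f\ra=\la\Phi,\mu\cdot f\ra,
\]
and $\la\Psi\cdot f,a\ra=\la\Psi,f\cdot a\ra$, $\la f\cdot\Phi,a\ra=\la\Phi a,f\ra$. The Arens products are
\[
\la\Phi\bx\Psi,f\ra=\la\Phi,\Psi\cdot f\ra,\qquad\la\Phi\dm\Psi,f\ra=\la\Psi,f\cdot\Phi\ra .
\]
Let $\Oc(f)$ be the weak$^*$-closure in $\B^*$ of $\{\mu\cdot f:\mu\in\M,\ \|\mu\|\le1\}$.

\begin{lemma}\label{cont}
Every $\Phi\in Z_1(\B^{**})$ is weak$^*$-continuous on each set $\Oc(f)$.
\end{lemma}

\begin{proof}
The map $\Psi\mapsto\Psi\cdot f$ is weak$^*$-continuous from the unit ball of $\B^{**}$ onto $\Oc(f)$. (When $\B=\A$, note that $(\mu e_i)\cdot f\to\mu\cdot f$.) By compactness it is a quotient map. Its composition with $\Phi$ is $\Psi\mapsto\la\Psi,f\cdot\Phi\ra$, which is continuous.
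\end{proof}

\subsection{The part at infinity}
The space $\B^*$ is a commutative von Neumann algebra, and $\B^{**}$ is a complex $L$-space. Bounded Borel functions on $G$ act on $\B$, $\B^*$ and $\B^{**}$ by multiplication. Let
\[
\B_\infty=\{\Phi\in\B^{**}:1_K\Phi=0\text{ for all compact }K\subseteq G\},
\]
and let $\B_c$ be the norm closure of the set of \emph{compactly supported} elements, those of the form $1_K\Phi$ with $K$ compact. Then $\B^{**}=\B_c\oplus\B_\infty$. We write $\Phi=\Phi_c+\Phi_\infty$, where $\Phi_c$ is the norm limit of $1_K\Phi$ as $K$ increases. Multiplication on the right by a compactly supported element, in either Arens product, preserves both summands.

\begin{lemma}\label{mass}
If $\Psi\in\B_\infty$ has norm one, there is $g\in\Cc$ with $|\Psi\cdot f|\le\|f\|g$ for all $f\in\B^*$. Hence, if $g\Phi=0$ for all $g\in\Cc$, then $\Phi\bx\Psi=0$ for all $\Psi\in\B_\infty$.
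\end{lemma}

\begin{proof}
By \eqref{om}, $s\mapsto\Omega(s,\cdot)$ is norm continuous from $G$ to $\B^*$. Put $g(s)=\la|\Psi|,\Omega(s,\cdot)\ra$. For $0\le a\in\B$ we have $|f\cdot a|\le\|f\|\int\Omega(s,\cdot)\,da(s)$, so $|\la\Psi\cdot f,a\ra|\le\|f\|\int g\,da$. This is the inequality.

Let $K$ be compact and $\varepsilon>0$. For $t$ outside some compact set $C$, the function $\Omega(\cdot,t)$ is within $\varepsilon$ of $\Cc$, uniformly on $K$. Now $|\Psi|$ is a weak$^*$-limit of probability measures $b\in\B$ carried by $G\setminus C$, and then $\int\Omega(\cdot,t)\,db(t)\to g$ uniformly on $K$. So $g$ is within $\varepsilon$ of $\Cc$ on $K$, and therefore $g\in\Cc$. Finally, $|\la\Phi\bx\Psi,f\ra|\le\|f\|\|g\Phi\|$.
\end{proof}

We also need a standard covering lemma.

\begin{lemma}\label{cover}
Let $V$ be a neighbourhood of $e$ and let $L$ be compact. There are sets $Y_1,\dots,Y_\ell\subseteq G$, each meeting every compact set in a finite set, such that $G=\bigcup_iVY_i$ and, for each $i$, the sets $Lz$ $(z\in Y_i)$ are pairwise disjoint. The same holds with $Y_iV$ and $zL$.
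\end{lemma}

\begin{proof}
Take a compact symmetric neighbourhood $W$ of $e$ with $W^2\subseteq V$, and a maximal set $Y$ for which the sets $Wz$ $(z\in Y)$ are disjoint. Then $G=VY$. If $Lz$ meets $Lz'$, then $Wz'\subseteq WL^{-1}Lz$. Comparing right Haar measures, the number of such $z'\in Y$ is bounded by some $\ell$ independent of $z$. So $Y$ can be coloured with $\ell$ colours as required.
\end{proof}

\section{Factorizations of $\B^*$ and central elements at infinity}\label{fact}

We begin with the device of gluing functionals along disjoint translates. It underlies the factorization theorem of Neufang \cite{N08}, and is formulated for general Banach algebras by Filali and Galindo \cite[Section 4]{FG}.

\begin{lemma}\label{glue}
Let $E_i\subseteq G$ be closed sets and $t_i\in G$ be such that the sets $E_it_i$ are pairwise disjoint. For every bounded family $(h_i)$ in $\B^*$ there is $f\in\B^*$ with
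\[
1_{E_i}(\delta_{t_i}\cdot f)=1_{E_i}\Omega(\cdot,t_i)h_i\quad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Put $\la f,a\ra=\sum_i\la h_i,(1_{E_it_i}a)*\delta_{t_i^{-1}}\ra$. The sum is bounded by $\|a\|\sup_i\|h_i\|$. If $a$ is carried by $E_i$, then $a\delta_{t_i}$ is carried by $E_it_i$, and the formula follows.
\end{proof}

For a general weight one cannot divide by $\Omega(\cdot,t_i)$ and keep the family bounded. We therefore factorize only the multiples of the functions in $\Cc$.

\begin{lemma}\label{fact1}
Let $G$ be $\sigma$-compact, let $g\in\Cc$, and let $(h_m)$ be a sequence in the unit ball of $\B^*$. There is $f\in\B^*$ such that $gh_m\in\Oc(f)$ for all $m$.
\end{lemma}

\begin{proof}
Let $(K_n)$ be an increasing sequence of compact sets whose interiors cover $G$. Let $m(n)$ take every value infinitely often. At step $n$, choose a finite convex combination $\sum_jc_{nj}g_{nj}$ of elements of $\Gc$ which is within $1/n$ of $g$ on $K_n$. Then choose $t_{nj}$ with $\Omega(\cdot,t_{nj})$ within $1/n$ of $g_{nj}$ on $K_n$. Such points exist outside every compact set, so all the sets $K_nt_{nj}$ can be made disjoint.

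Apply Lemma~\ref{glue}, attaching $h_{m(n)}$ to $K_nt_{nj}$. With $\mu_n=\sum_jc_{nj}\delta_{t_{nj}}$ we obtain $\|1_{K_n}(\mu_n\cdot f-gh_{m(n)})\|\le2/n$. So each $gh_m$ is the weak$^*$-limit of a subsequence of $(\mu_n\cdot f)$.
\end{proof}

Let $D_n=\{t\in G:d(t)\le n\}$. We call an infinite cardinal $\eta$ \emph{admissible} if $\kappa(D_n)\ge\eta$ for some $n$. For $\B=\A$ and $\eta=\kappa(G)$ the next lemma is in \cite{N08}.

\begin{lemma}\label{fact2}
If $\eta$ is admissible, every bounded family $(h_i)_{i\in I}$ in $\B^*$ with $|I|\le\eta$ lies in some $\Oc(f)$.
\end{lemma}

\begin{proof}
Let $\kappa(D_n)\ge\eta$ and let $W$ be a compact symmetric neighbourhood of $e$. A maximal subset of $D_n$ with disjoint translates $Wt$ has at least $\eta$ elements. So there is $T\subseteq D_n$ with $|T|=\eta$ which meets each compact set in a finite set. Let $H$ be the open subgroup generated by $T\cup W$. There is a family $\mathscr K$ of at most $\eta$ compact sets which is cofinal among the compact subsets of $H$.

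Well-order $\mathscr K\times I$ in type at most $\eta$. Fewer than $\eta$ compact sets cannot cover $T$, so we can choose $t_{K,i}\in T$ inductively with the sets $Kt_{K,i}$ pairwise disjoint. Let $R$ be a transversal for the cosets $rH$. The closed sets $RKt_{K,i}$ are still disjoint. By \eqref{om}, the functionals $h_i/\Omega(\cdot,t_{K,i})$ form a bounded family. Lemma~\ref{glue} gives $f$ such that $\delta_{t_{K,i}}\cdot f$ agrees with $h_i$ on $RK$. Every compact subset of $G$ lies in some $RK$, and so $h_i\in\Oc(f)$.
\end{proof}

\begin{theorem}\label{infty}
Let $\Phi\in Z_1(\B^{**})$.
\begin{enumerate}
\item $g\Phi_\infty=0$ for all $g\in\Cc$, and $\Phi_\infty\bx\Psi=\Phi_\infty\dm\Psi=0$ for all $\Psi\in\B_\infty$.
\item If $G$ is not $\sigma$-compact, then $\Phi_\infty=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $G$ is $\sigma$-compact and not compact, and let $(K_n)$ be as in Lemma~\ref{fact1}. Fix $g\in\Cc$ and $h$ in the unit ball of $\B^*$, and put $h_m=1_{G\setminus K_m}h$. The sequence $(gh_m)$ is weak$^*$-null and lies in some $\Oc(f)$. By Lemma~\ref{cont},
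\[
0=\lim_m\la\Phi,gh_m\ra=\lim_m\la\Phi_c,gh_m\ra+\la\Phi_\infty,gh\ra=\la\Phi_\infty,gh\ra .
\]
Thus $g\Phi_\infty=0$, and $\Phi_\infty\bx\B_\infty=0$ by Lemma~\ref{mass}.

Suppose that $\la\Phi_\infty\dm\Psi,f\ra\ne0$ for some $f$ and some $\Psi$ in the unit ball of $\B_\infty$. For each compact $C$, the element $\Psi$ is a weak$^*$-limit of elements of the unit ball of $\B$ with compact supports missing $C$. So there are $\varepsilon>0$ and elements $b_n$ of this ball, with compact supports $C_n$, such that
\[
|\la\Phi_\infty b_n,f\ra|\ge\varepsilon\quad\text{and the sets }K_nC_n\text{ are pairwise disjoint.}
\]
Take an uncountable almost disjoint family of infinite sets $I\subseteq\N$, and put $E_I=\bigcup_{n\in I}K_nC_n$. Two distinct sets $E_I$ have compact intersection, and $\Phi_\infty b_n\in\B_\infty$. Hence, for each $n$, only countably many $I$ have $1_{E_I}(\Phi_\infty b_n)\ne0$. Choose $I$ for which this element is zero for all $n$, and let $f'=1_{G\setminus E_I}f$.

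For $n\in I$, the functional $b_n\cdot f'$ vanishes on $K_n$. So along $I$ we have $\la\Phi_c,b_n\cdot f'\ra\to0$, and also $\la\Phi,b_n\cdot f'\ra\to0$ by Lemma~\ref{cont}. But the difference of these numbers is $\la\Phi_\infty b_n,f'\ra=\la\Phi_\infty b_n,f\ra$, a contradiction. This proves (i) for $\sigma$-compact groups, the compact case being trivial.

It remains to prove (ii). Let $\kappa=\kappa(G)>\aleph_0$. Since $G=\bigcup_nD_n$, every infinite cardinal below $\kappa$ is admissible, and so is $\kappa$ if its cofinality is uncountable.

Let $X$ be an open subgroup with $\kappa(X)\le\eta$, where $\eta$ is admissible, and let $h\in\B^*$. Let $K$ run through a cofinal family of at most $\eta$ compact subsets of $X$. The net $(1_{X\setminus K}h)_K$ is weak$^*$-null, and $\Phi_c$ tends to zero along it. Lemmas \ref{fact2} and \ref{cont} give $\la\Phi_\infty,1_Xh\ra=0$. Thus $1_X\Phi_\infty=0$.

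If $\kappa$ is admissible, we take $X=G$. Otherwise $\kappa$ has countable cofinality, and $G$ is the union of an increasing sequence of open subgroups $X_n$ with $\kappa(X_n)<\kappa$. We have just seen that $1_{X_n}\Phi_\infty=0$. Every compact set lies in some $X_n$, and $\aleph_0$ is admissible. So the same argument, applied to the sequence $(1_{G\setminus X_n}h)_n$, gives $\la\Phi_\infty,h\ra=0$.
\end{proof}

\section{Topological centres}\label{centres}

\subsection{The local part}
We use the following two theorems, which hold for every locally compact group and for ordinary convolution: $Z_1(L^1(G)^{**})=L^1(G)$ \cite{LL}, and $Z_1(M(G)^{**})=M(G)$ \cite{LNPS}.

\begin{theorem}\label{split}
For every locally compact group and every weight,
\[
Z_1(\B^{**})=\B\oplus\big(Z_1(\B^{**})\cap\B_\infty\big).
\]
The second summand annihilates $\B_\infty$ from the left in both Arens products.
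\end{theorem}

\begin{proof}
The last statement is part of Theorem~\ref{infty}. Let $\Phi\in Z_1(\B^{**})$. For $\Psi\in\B_\infty$, the same theorem gives $\Phi_c\bx\Psi=\Phi\bx\Psi=\Phi\dm\Psi=\Phi_c\dm\Psi$. For compactly supported $\Psi$, the equality $\Phi_c\bx\Psi=\Phi_c\dm\Psi$ follows on taking components in $\B_c$. Hence $\Phi_c$ is central. So we may assume that $\Phi=\Phi_c$, and we must show that $\Phi\in\B$.

For a bounded Borel function $k$ on $G\times G$, define a bilinear map $\B\times\B\to\B$ by the formula for the product, with $k$ in place of $\Omega$. Let $\Delta_k(\Phi,\Psi)$ be the difference of its two Arens extensions. This is linear in $k$, and $\|\Delta_k(\Phi,\Psi)\|\le2\|k\|_\infty\|\Phi\|\|\Psi\|$. For bounded Borel functions $\alpha,\beta,\gamma$ on $G$,
\begin{equation}\label{module}
\Delta_{\alpha(s)\beta(t)\gamma(st)k(s,t)}(\Phi,\Psi)=\gamma\,\Delta_k(\alpha\Phi,\beta\Psi).
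\end{equation}
Since $\Delta_\Omega(\Phi,\cdot)=0$, we get $\Delta_{\Omega k}(\Phi,\cdot)=0$ for every finite sum $k(s,t)=\sum_i\beta_i(t)\gamma_i(st)$.

Fix a continuous function $\varphi$ with compact support, and put $F(s,t)=\varphi(s)/\Omega(s,t)$. By \eqref{om}, $|F|$ is bounded by some $M$, and $\{F(\cdot,t):t\in G\}$ is relatively compact in $C_0(G)$. Let $K$ be compact and $\varepsilon>0$. Choose a compact neighbourhood $V$ of $e$ with $|F(sv,t)-F(s,t)|\le\varepsilon$ for all $s,t\in G$ and $v\in V$. By Lemma~\ref{cover} and relative compactness, there is a finite Borel partition $(T_i)$ of $G$, with points $t_i\in T_i$ and locally finite sets $Y_i$, such that
\begin{itemize}
\item $\|F(\cdot,t)-F(\cdot,t_i)\|_\infty\le\varepsilon$ for $t\in T_i$;
\item $T_i\subseteq VY_i$, and the sets $KVz$ $(z\in Y_i)$ are pairwise disjoint.
\end{itemize}
Define $\gamma_i(xz)=F(x,t_i)$ for $x\in KV$ and $z\in Y_i$, and $\gamma_i=0$ elsewhere. Let $k(s,t)=\sum_i1_{T_i}(t)\gamma_i(st)$. Then $|k|\le M$. If $s\in K$ and $t=vz\in T_i$, then $k(s,t)=F(sv,t_i)$, which is within $2\varepsilon$ of $F(s,t)$. So $|\varphi(s)-\Omega(s,t)k(s,t)|$ is at most $2\varepsilon$ on $K\times G$ and at most $2M$ everywhere. By \eqref{module},
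\[
\|\Delta_1(\varphi\Phi,\Psi)\|=\|\Delta_{\varphi(s)-\Omega k}(\Phi,\Psi)\|\le4\|\Psi\|\big(\varepsilon\|\Phi\|+M\|1_{G\setminus K}\Phi\|\big).
\]
Since $\Phi\in\B_c$, the right side can be made arbitrarily small. Thus $\varphi\Phi$ is in the first topological centre for ordinary convolution, and so $\varphi\Phi\in\B$. Finally, $\Phi$ is a norm limit of elements $\varphi\Phi$.
\end{proof}

\subsection{The centre of $L^1(G,w)^{**}$}
Let $\Ec$ be the closed linear span of $\A^{**}\A$. It consists of the $\Phi\in\A^{**}$ with $\|\Phi e_i-\Phi\|\to0$. For $\Phi\in\Ec$, the map $t\mapsto\Phi\delta_t$ is norm continuous and
\begin{equation}\label{bochner}
\Phi\mu=\int\Phi\delta_t\,d\mu(t)\qquad(\mu\in\M).
\end{equation}
We shall use Grothendieck's theorem \cite{Gro} that weak$^*$-convergent sequences in $L^\infty(G)^*=\A^{**}$ converge weakly.

\begin{lemma}\label{ess}
$Z_1(\A^{**})\subseteq\Ec$.
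\end{lemma}

\begin{proof}
Let $\Phi\in Z_1(\A^{**})$. Suppose that a bounded net $(\mu_i)$ of measures, supported in a fixed compact set, tends to $\mu$ in $\sigma(M(G),C_0(G))$. Then $\mu_i\cdot f\to\mu\cdot f$ weak$^*$ for each $f\in\A^*$, and so $\Phi\mu_i\to\Phi\mu$ weak$^*$ by Lemma~\ref{cont}. If the net is a sequence, the convergence is weak.

Let $H$ be an open $\sigma$-compact subgroup. By the Kakutani--Kodaira theorem \cite[8.7]{HR}, every neighbourhood of $e$ contains a compact normal subgroup $N$ of $H$ with $H/N$ metrizable. These subgroups are directed downwards, and we consider only those inside a fixed one. Let $q_N=w\,m_N$, where $m_N$ is the normalized Haar measure of $N$. The elements $q_N$ of $\M$ are uniformly bounded, and $q_Nq_{N'}=q_{N'}q_N=q_N$ whenever $N'\subseteq N$.

Since $H/N$ is metrizable, $q_N$ is the limit, in the above sense, of a sequence in $\A$. So $\Phi q_N$ is in the weak closure of $\Ec$, which is $\Ec$. Also $\Phi q_N\to\Phi$ weak$^*$. It is therefore enough to show that the net $(\Phi q_N)$ is norm Cauchy.

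If it is not, there is a decreasing sequence $(N_n)$ for which $(\Phi q_{N_n})$ is not Cauchy. Let $N=\bigcap_nN_n$. Then $q_{N_n}\to q_N$, so $\Phi q_{N_n}\to\Phi q_N$ weakly. Hence $\Phi q_N$ is a norm limit of convex combinations $\Theta$ of the elements $\Phi q_{N_n}$. Each such $\Theta$ satisfies $\Theta q_{N_n}=\Theta$ for large $n$. Therefore $\Phi q_{N_n}=(\Phi q_N)q_{N_n}\to\Phi q_N$ in norm, a contradiction.
\end{proof}

\begin{definition}
Let $\Nc$ be the space of all $\Phi\in\A_\infty\cap\Ec$ such that
\begin{enumerate}
\item[(a)] $g\Phi=0$ for every $g\in\Cc$;
\item[(b)] $\Phi\delta_t\to0$ weak$^*$ as $t\to\infty$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
For every locally compact group $G$ and every weight $w$,
\[
Z_1(L^1(G,w)^{**})=L^1(G,w)\oplus\Nc ,
\]
and $\Nc$ is an ideal of the centre with $\Nc\bx\Nc=0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{split}, we have to show that $Z_1(\A^{**})\cap\A_\infty=\Nc$.

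Let $\Phi\in Z_1(\A^{**})\cap\A_\infty$. Then $\Phi\in\Ec$ by Lemma~\ref{ess}, and (a) holds by Theorem~\ref{infty}. Let $f\in\A^*$. Every net tending to infinity has a subnet $(t_i)$ such that $\Omega(\cdot,t_i)\to g\in\Gc$ and $\delta_{t_i}\cdot f\to h$ weak$^*$ for some $h$. Since $|\delta_t\cdot f|\le\|f\|\Omega(\cdot,t)$, we have $|h|\le\|f\|g$. By Lemma~\ref{cont} and (a), $\la\Phi\delta_{t_i},f\ra\to\la\Phi,h\ra=0$. This proves (b).

Conversely, let $\Phi\in\Nc$. Suppose that $\Psi=1_C\Psi$ with $C$ compact. For $a\in\A$, the set $\{a\delta_t:t\in C\}$ is norm compact, so $b\mapsto ab$ is a compact operator on $L^1(C)$. Hence $a\Psi\in\A$, and
\[
(\Phi a)\bx\Psi=\Phi\bx(a\Psi)=\Phi\dm(a\Psi)=(\Phi a)\dm\Psi .
\]
Taking $a=e_i$ and passing to the limit gives $\Phi\bx\Psi=\Phi\dm\Psi$. This extends to all $\Psi\in\A_c$.

Now let $\Psi\in\A_\infty$. Then $\Phi\bx\Psi=0$ by (a) and Lemma~\ref{mass}. By \eqref{bochner}, $f\cdot\Phi$ is the function $t\mapsto\la\Phi\delta_t,f\ra$, which is in $C_0(G)$ by (b). So $\Phi\dm\Psi=0$ too, and $\Phi$ is central.

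The centre is a subalgebra, $\A_\infty$ is an $\A$-bimodule, and $\Nc\bx\A_\infty=0$. This gives the last statement.
\end{proof}

\subsection{Consequences}
Let $X=\A^*\cdot\A$. This is the space $\luc(G,w^{-1})$ \cite[Proposition 7.15]{DL}. Its dual is a Banach algebra under the first Arens product, and $X^*=\M\oplus C_0(G)^\perp$. The topological centre $Z(X^*)$ is the set of $m$ for which $n\mapsto m\bx n$ is weak$^*$-continuous. For $m\in X^*$ and $a\in\A$, define $am\in\A^{**}$ by $\la am,f\ra=\la m,f\cdot a\ra$.

\begin{corollary}\label{luc}
$Z(X^*)=\M\oplus\{m\in C_0(G)^\perp:\A m\subseteq\Nc\}$.
\end{corollary}

\begin{proof}
For $\Psi\in\A^{**}$ we have $\la(am)\bx\Psi,f\ra=\la m\bx(\Psi|_X),f\cdot a\ra$. So $m\in Z(X^*)$ if and only if $\A m\subseteq Z_1(\A^{**})$, a relation due to Lau and \"Ulger \cite{LU}. Now $\A\M\subseteq\A$. Also $\A\,C_0(G)^\perp\subseteq\A_\infty$, because $(1_Kf)\cdot a\in C_0(G)$ for compact $K$. Apply Theorem~\ref{main}.
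\end{proof}

\begin{corollary}\label{suff}
Let $G$ be a locally compact group and $w$ a weight.
\begin{enumerate}
\item If $\inf g>0$ for some $g\in\Cc$, then $L^1(G,w)$ and $M(G,w)$ are left strongly Arens irregular, and the centre of $\luc(G,w^{-1})^*$ is $M(G,w)$.
\item Suppose that $G$ is compact, or that $G$ is not $\sigma$-compact, or that $w(t)w(t^{-1})$ does not tend to infinity. Then $L^1(G,w)$ and $M(G,w)$ are strongly Arens irregular, and the centre of $\luc(G,w^{-1})^*$ is $M(G,w)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case $Z_1(\B^{**})\cap\B_\infty=0$ by Theorem~\ref{infty}. For the last hypothesis in (ii), note that it implies the hypothesis of (i) by \eqref{om}. Now apply Theorem~\ref{split} and Corollary~\ref{luc}. The hypotheses in (ii) also hold for the opposite group.
\end{proof}

\begin{notes}
For $L^1(G,w)$ and $\luc(G,w^{-1})^*$, Corollary~\ref{suff}(ii) is contained in \cite{N08} when $G$ is $\sigma$-compact and non-compact, or when $\kappa(G)$ has uncountable cofinality. For the remaining non-compact groups the hypothesis of \cite{N08} need not hold. The closest forerunner of (i) is the notion of a weakly diagonally bounded weight in \cite{DD}. For $M(G,w)$, the result of \cite[Section 7]{FG} assumes that $\inf\Omega>0$, and that $|G|$ is non-measurable or $\kappa(G)$ is large relative to the local weight of $G$. Corollary~\ref{suff} removes the cardinality assumptions. The use of an almost disjoint family in Theorem~\ref{infty} is modelled on Whitley's proof that $c_0$ is not complemented in $\ell^\infty$ \cite{Wh}.
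\end{notes}

\section{A criterion for strong Arens irregularity}\label{crit}

We now express the condition $\Nc\ne0$ in terms of the weight, without reference to the second dual. For $a\in L^1(G,w)$ write $a^t=a*\delta_t/w(t)$.

\begin{definition}\label{diss}
Let $G$ be non-compact. A sequence $(a_n)$ of positive elements of norm one in $L^1(G,w)$ is \emph{dissipative} if
\begin{gather}
\lim_{n\to\infty}\ \limsup_{t\to\infty}\ \|a_n^t\|_w=0,\tag{D1}\label{D1}\\
\lim_{k\to\infty}\ \frac1k\ \sup_{t_1,\dots,t_k\in G}\ \limsup_{n\to\infty}\ \Big\|\max_{j\le k}a_n^{t_j}\Big\|_w=0.\tag{D2}\label{D2}
\end{gather}
\end{definition}

In the algebra $\A$, the element $a_n$ becomes a probability density $p_n$, and $a_n^t$ becomes $p_n\delta_t$. We use this form below. Note that $\|p_n\delta_t\|=\int\Omega(s,t)p_n(s)\,ds$. So by \eqref{om}, condition \eqref{D1} forces $\int_Kp_n\to0$ for every compact $K$.

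\begin{theorem}\label{criterion}
Let $G$ be a non-compact locally compact group and $w$ a weight. Then $L^1(G,w)$ is left strongly Arens irregular if and only if it contains no dissipative sequence.
\end{theorem}

\begin{proof}
If $G$ is not $\sigma$-compact, then some $D_n$ is not compact, and \eqref{D1} is impossible by \eqref{om}. The theorem then follows from Corollary~\ref{suff}. So let $G$ be $\sigma$-compact.

Fix a compact symmetric neighbourhood $V$ of $e$ and a probability density $u$ supported in $V$. Let $c=\inf\{\Omega(s,v):s\in G,\ v\in V\}>0$. For $0\le p\in\A$ we have $\|pu\|\ge c\|p\|$ and
\begin{equation}\label{smooth}
pu\delta_t\le\int p\delta_{vt}\,u(v)\,dv,\qquad
\limsup_{t\to\infty}\|pu\delta_t\|\le\limsup_{t\to\infty}\|p\delta_t\| .
\end{equation}
For a tuple $\tau=(t_1,\dots,t_k)$, put $u_\tau=(u\delta_{t_1},\dots,u\delta_{t_k})\in\A^k$. For each $k$, the set of all $u_\tau$ is $\sigma$-compact, hence separable.

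\smallskip
\emph{A non-zero element of $\Nc$ gives a dissipative sequence.}
Let $\Phi\in\Nc$ have norm one, and put $m=|\Phi|$. We have $|\Phi e_i|\le me_i$, $\|me_i\|\le1$ and $\Phi e_i\to\Phi$. Since the norm is additive on positive elements, $me_i\to m$. Thus $m\in\Ec$.

Every sequence in $G$ has a subsequence which stays in a compact set or tends to infinity. By norm continuity, condition (b) and Grothendieck's theorem, the set $\{\Phi\delta_t:t\in G\}$ is relatively weakly compact in the $L$-space $\A^{**}$. Also $|\Phi\delta_t|=m\delta_t$. By the Dunford--Pettis theorem \cite[Section 2.5]{MN}, for each $\varepsilon>0$ there is $\Theta\ge0$ with $\|(m\delta_t-\Theta)^+\|\le\varepsilon$ for all $t$. By \eqref{bochner} and convexity, the same bound holds for $mu\delta_t$. Hence $\|\sup_{j\le k}mu\delta_{t_j}\|\le\|\Theta\|+k\varepsilon$, and so
\[
\beta_k:=\sup_{t_1,\dots,t_k}\Big\|\sup_{j\le k}mu\delta_{t_j}\Big\|=o(k).
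\]

For $\tau=(t_1,\dots,t_k)$, consider the weak$^*$-compact convex set
\[
S_\tau=\Big\{\sum_{j\le k}(u\delta_{t_j})\cdot f_j-\beta_k1:\ f_j\ge0,\ \sum_{j\le k}f_j\le1\Big\}\subseteq L^\infty(G).
\]
Then $m\le0$ on $S_\tau$. For a probability density $p$,
\[
\max_{h\in S_\tau}\la h,p\ra=\Big\|\max_{j\le k}pu\delta_{t_j}\Big\|-\beta_k .
\]
The set $\Cc$ is also weak$^*$-compact and convex, and $m=0$ on it by (a). Choose tuples $\tau_1,\tau_2,\dots$ such that, for each $k$, the elements $u_{\tau_i}$ of length $k$ are dense among all $u_\tau$ of that length. Let $S_n$ be the convex hull of $\Cc\cup S_{\tau_1}\cup\dots\cup S_{\tau_n}$. It is weak$^*$-compact. As $m$ is a state with $m\le0$ on $S_n$, every $h\in S_n$ has essential infimum at most $0$. The minimax theorem \cite{Sion} gives a probability density $p_n$ with $\la h,p_n\ra<1/n$ for all $h\in S_n$.

By \eqref{limsup}, $\limsup_t\|p_n\delta_t\|\le1/n$. By density, $\limsup_n\|\max_{j\le k}p_nu\delta_{t_j}\|\le\beta_k$ for every tuple. Since $\|p_nu\|\ge c$, it follows from \eqref{smooth} that the sequence $(p_nu/\|p_nu\|)$ is dissipative.

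\smallskip
\emph{A dissipative sequence gives a non-zero element of $\Nc$.}
Let $(p_n)$ be dissipative, and let $\alpha_k=o(k)$ be the supremum in \eqref{D2}. By \eqref{smooth} and Fatou's lemma,
\begin{equation}\label{fatou}
\limsup_n\Big\|\max_{j\le k}p_nu\delta_{t_j}\Big\|\le\alpha_k\quad\text{for all }t_1,\dots,t_k .
\end{equation}
Passing to a subsequence, we find compact sets $C_n$ with $\int_{C_n}p_n\ge1/2$, such that the sets $C_nV$ are pairwise disjoint and eventually miss every compact set. By Lemma~\ref{cover}, $G=\bigcup_{i\le\ell}Y_iV$, where for each $i$ the sets $zV^2$ $(z\in Y_i)$ are disjoint. For each $n$ choose $i(n)$ such that $p_n$ has mass at least $1/(2\ell)$ on $C_n\cap Y_{i(n)}V$. Put
\[
\nu_{n,z}=(1_{C_n\cap zV}\,p_n)u\qquad(z\in Y_{i(n)}).
\]
For each $n$, only finitely many of these are non-zero. The function $\nu_{n,z}$ is supported in $zV^2\cap C_nV$, so all the supports are disjoint. Moreover $\sum_z\nu_{n,z}\le p_nu$ and $\sum_z\|\nu_{n,z}\|\ge c/(2\ell)$.

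Let $\epsilon_{n,z}$ be independent uniformly distributed signs, and put $q_n=\sum_z\epsilon_{n,z}\nu_{n,z}$. Call $\tau=(t_1,\dots,t_k)$ \emph{spread} if $t_it_j^{-1}\notin V^4$ for $i\ne j$. In that case no two of the points $xt_j^{-1}$ lie in the same set $zV^2$. So at each $x\in G$, the non-zero terms of $\sum_j(q_n\delta_{t_j})(x)$ carry independent signs. Their moduli $y_j(x)$ are not random, and $y_j\le p_nu\delta_{t_j}$. Hence
\[
\mathbb E\Big|\sum_j(q_n\delta_{t_j})(x)\Big|\le\Big(\sum_jy_j(x)^2\Big)^{1/2}\le\Big(\max_jy_j(x)\Big)^{1/2}\Big(\sum_jy_j(x)\Big)^{1/2}.
\]
Let $\xi_n(\tau)=\frac1k\|\sum_jq_n\delta_{t_j}\|$. Integration, the Cauchy--Schwarz inequality and \eqref{fatou} give $\limsup_n\mathbb E\,\xi_n(\tau)\le(\alpha_k/k)^{1/2}$. The variables $\xi_n(\tau)$, $n\in\N$, are independent and lie in $[0,1]$. By the strong law of large numbers, almost surely
\begin{equation}\label{lln}
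\limsup_{N\to\infty}\frac1N\sum_{n\le N}\xi_n(\tau)\le(\alpha_k/k)^{1/2}.
\end{equation}
Now $q_n=q_n'u$ with $\|q_n'\|\le1$, so $\xi_n(\tau)$ is a Lipschitz function of $u_\tau$, uniformly in $n$ and in the signs. By separability, we can fix one choice of signs for which \eqref{lln} holds for all spread tuples.

Let $\Phi$ be a weak$^*$-cluster point of the averages $\frac1N\sum_{n\le N}q_n$. Then $\Phi\in\A^{**}u\subseteq\Ec$, and $\Phi\in\A_\infty$. If $\chi$ is the function equal to $\epsilon_{n,z}$ on the support of $\nu_{n,z}$ and to zero elsewhere, then $\la\Phi,\chi\ra\ge c/(2\ell)$. So $\Phi\ne0$. For $g\in\Cc$, we have $\|gq_n\|\le\int g\cdot(p_nu)\to0$ by \eqref{limsup}, \eqref{smooth} and \eqref{D1}. This gives (a).

By \eqref{lln}, $\|\frac1k\sum_j\Phi\delta_{t_j}\|\le(\alpha_k/k)^{1/2}$ for every spread tuple. If (b) failed, there would be $f\in\A^*$ and $\varepsilon>0$ with $\operatorname{Re}\la\Phi\delta_t,f\ra\ge\varepsilon$ on a set which is not relatively compact. Such a set contains spread tuples of every length, which contradicts $\alpha_k=o(k)$. Thus $\Phi\in\Nc$, and Theorem~\ref{main} completes the proof.
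\end{proof}

\section{Applications}\label{appl}

All groups in this section are countable and discrete, so $\Ec=\A^{**}$.

\subsection{One-sided strong Arens irregularity}

\begin{theorem}\label{oneside}
There is a weight $w\ge1$ on the free group of countably infinite rank for which $\ell^1(G,w)$ is left, but not right, strongly Arens irregular.
\end{theorem}

\begin{proof}
Let $G$ be free on $x_1,y_1,x_2,y_2,\dots$. Give $x_n^{\pm1}$ and $y_n^{\pm1}$ length $n$, and let $|s|$ be the total length of the reduced word $s$. Then $|s|\to\infty$ as $s\to\infty$. Let $\rho(s)$ be the maximum of $0$ and of the numbers $n-|s'|$, over all ways of writing the reduced word as $s=s'y_n^{\pm1}s''$. Put $w(s)=e^{|s|+\rho(s)}$.

Write $s=s_1r$ and $t=r^{-1}t_1$, where $r$ is the part that cancels in $st$. Then $|st|=|s|+|t|-2|r|$ and
\[
\rho(st)\le\max\{\rho(s),\ \rho(t)+|r|-|s_1|\}.
\]
So $w$ is a weight. If $x_n$ does not occur in $s$, then $\Omega(s,x_n)=1$. Hence $1\in\Gc$, and the algebra is left strongly Arens irregular by Corollary~\ref{suff}(i).

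Now take $t=y_n$, so that $\rho(t)=n$. If there is no cancellation, the last display gives $\Omega(s,y_n)\le e^{-\min\{n,|s|\}}$. If there is cancellation, then $\rho(sy_n)\le\rho(s)$ and $\Omega(s,y_n)\le e^{-3n}$. Let $\Phi$ be a weak$^*$-cluster point of $(\delta_{y_n})$ in $\A^{**}$. Then $\Phi\in\A_\infty$ has norm one, and
\[
\limsup_{s\to\infty}\Omega(s,y_n)\le e^{-n},\qquad\|\delta_s\Phi\|\le e^{-|s|}.
\]
These give (a) and (b) for the opposite group. So $\Phi\in Z_2(\A^{**})\setminus\A$.
\end{proof}

\subsection{Two weights given by one formula}
Let $\Gamma$ be $\Z$ or the free group $\mathbb F_2$, with its usual word length, and let $G=\Gamma\times\Z$. For $x=(h,s)\in G$, put
\begin{equation}\label{weight}
R(x)=\frac{1+|h|+s^2}{1+|h|+|s|},\qquad w(x)=e^{|h|}(1+|s|)^5R(x).
\end{equation}

\begin{lemma}\label{isweight}
The function $w$ is a weight, and every $g\in\Cc$ satisfies $g\le1/R$. If $t=(k,0)$, then $\Omega(x,t)\to1$ as $x=(h,s)\to\infty$ through points with $|hk|=|h|+|k|$.
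\end{lemma}

\begin{proof}
We have $R\ge1$. The function $R$ is non-increasing in $|h|$ and non-decreasing in $|s|$. It is multiplied by at most $2$ when $|h|$ drops by one, and by at most $4$ when $|s|$ is doubled.

Let $x=(h,s)$ and $x'=(h',s')$. We may assume that $|s'|\le|s|$, the other case being symmetric. Since $|h|-|hh'|\le|h|+|h'|-|hh'|$, we get
\[
e^{|hh'|}R(hh',s+s')\le e^{|h|+|h'|}R(h,s+s').
\]
This settles the case $s'=0$. If $s'\ne0$, then $R(h,s+s')\le4R(x)$ and $(1+|s|)(1+|s'|)\ge\frac43(1+|s+s'|)$. As $(4/3)^5>4$, we obtain $w(xx')\le w(x)w(x')$.

For fixed $t$, both $R(xt)/R(x)$ and $R(tx)/R(x)$ tend to $1$ as $x\to\infty$. The second statement follows from this and the inequality $\Omega(x,t)\le R(xt)/(R(x)R(t))$. In the last statement, $\Omega(x,t)=R(xt)/R(x)$.
\end{proof}

\begin{theorem}\label{signed}
Let $\Gamma=\Z$. The algebra $\ell^1(\Z^2,w)$ is not strongly Arens irregular, but every positive element of the centre of its second dual belongs to $\ell^1(\Z^2,w)$. In particular, the centre is not closed under taking moduli.
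\end{theorem}

\begin{proof}
Let $p_n$ be the uniform probability on $\{1,\dots,n\}\times\{n\}$. On this set $R\ge n/2$, so \eqref{D1} holds by Lemma~\ref{isweight} and \eqref{limsup}. For fixed $t=(k,j)$, we have $\Omega(x,t)\le(1+o(1))(1+|j|)^{-5}$ uniformly on the support of $p_n$. The function $p_n\delta_t$ is therefore at most $(1+o(1))(1+|j|)^{-5}/n$, and it is supported in $\{1+k,\dots,n+k\}\times\{n+j\}$. Hence, for every finite tuple $(t_i)$,
\[
\limsup_n\Big\|\max_ip_n\delta_{t_i}\Big\|\le\sum_{j\in\Z}(1+|j|)^{-5}<2 .
\]
So $(p_n)$ is dissipative, and $\Nc\ne0$ by Theorem~\ref{criterion}.

Let $0\le\Phi\in\Nc$ and $k\ge1$. For each $h$, one of $|h\pm k|$ equals $|h|+k$. By Lemma~\ref{isweight}, $\la\Phi\delta_{(k,0)}+\Phi\delta_{(-k,0)},1\ra\ge\|\Phi\|$. Letting $k\to\infty$ and using (b), we get $\Phi=0$.
\end{proof}

\begin{theorem}\label{nofact}
Let $\Gamma=\mathbb F_2$. The algebra $\ell^1(\mathbb F_2\times\Z,w)$ is strongly Arens irregular. However, $w(x)w(x^{-1})\to\infty$, and the functional $1\in\A^*$ is not a finite sum of elements $\Psi\cdot f$ with $\Psi\in\A_\infty$ and $f\in\A^*$.
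\end{theorem}

\begin{proof}
Clearly $w(x^{-1})=w(x)\to\infty$. By Lemmas \ref{mass} and \ref{isweight}, each such finite sum is dominated by a multiple of $1/R$, which tends to zero along the points $(e,n)$. This proves the second statement.

Let $a,b$ be the generators of $\mathbb F_2$ and fix $k$. For $r\in\{b,b^{-1}\}$ and $1\le j\le k$, let $t_{r,j}=(ra^j,0)$. Let $E_{r,j}$ be the set of $(h,s)$ for which the reduced word $h$ ends in $ra^j$. These $2k$ sets are disjoint. For each $x=(h,s)$ there is an $r$ such that $h$ does not end in $r^{-1}$. For this $r$ and all $j$, we have $xt_{r,j}\in E_{r,j}$, and $\Omega(x,t_{r,j})\to1$ as $x\to\infty$. If $(p_n)$ satisfies \eqref{D1}, its mass leaves every finite set, and so
\[
\Big\|\max_{r,j}p_n\delta_{t_{r,j}}\Big\|\ge\sum_{r,j}\|1_{E_{r,j}}(p_n\delta_{t_{r,j}})\|\ge k-o(1).
\]
Thus \eqref{D2} fails, and the algebra is left strongly Arens irregular by Theorem~\ref{criterion}. Since $w$ is symmetric, inversion induces an isometric anti-automorphism, and this gives the right-hand statement.
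\end{proof}

\begin{notes}
Banach algebras which are strongly Arens irregular on one side only are known from \cite{DL} and \cite{N09}. We do not know of an earlier example among Beurling algebras. A different asymmetry, between the radicals of the two Arens products for a weighted free group, was found by White \cite{White}.
\end{notes}

\begin{finalremarks}~
\begin{enumerate}
\item In view of \cite{CY}, one might expect that strong Arens irregularity fails exactly when both iterated limits of $\Omega$ vanish along some mean at infinity. Such a mean would be a positive element of $\Nc$, so Theorem~\ref{signed} rules this out. Theorem~\ref{nofact} shows that factorization of the whole dual through elements at infinity, which is the method of \cite{N08} and \cite{FG}, is not necessary for strong Arens irregularity.
\item For $M(G,w)$ our results are less complete than for $L^1(G,w)$. The space $\Nc$ lies in $Z_1(\M^{**})$, since $e_i\Psi\in\A^{**}$ for $\Psi\in\M^{**}$, and $\Phi e_i\to\Phi$ for $\Phi\in\Nc$. So a dissipative sequence also prevents $M(G,w)$ from being left strongly Arens irregular. We have not proved the converse for non-discrete $\sigma$-compact groups. It would follow if the second summand in Theorem~\ref{split} were always equal to $\Nc$ for $\B=\M$.
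\end{enumerate}
\end{finalremarks}

\begin{thebibliography}{99}

\bibitem{Arens} R. Arens, \emph{The adjoint of a bilinear operation}, Proc. Amer. Math. Soc. \textbf{2} (1951), 839--848.

\bibitem{CY} I. G. Craw and N. J. Young, \emph{Regularity of multiplication in weighted group and semigroup algebras}, Quart. J. Math. Oxford (2) \textbf{25} (1974), 351--358.

\bibitem{DD} H. G. Dales and H. V. Dedania, \emph{Weighted convolution algebras on subsemigroups of the real line}, Dissertationes Math. \textbf{459} (2009), 1--60.

\bibitem{DL} H. G. Dales and A. T.-M. Lau, \emph{The second duals of Beurling algebras}, Mem. Amer. Math. Soc. \textbf{177} (2005), no. 836.

\bibitem{FG} M. Filali and J. Galindo, \emph{$\ell^1$-bases, algebraic structure and strong Arens irregularity of Banach algebras in harmonic analysis}, arXiv:2412.15029.

\bibitem{FS} M. Filali and P. Salmi, \emph{Topological centres of weighted convolution algebras}, J. Funct. Anal. \textbf{278} (2020), no. 11.

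\bibitem{Gro} A. Grothendieck, \emph{Sur les applications lin\'eaires faiblement compactes d'espaces du type $C(K)$}, Canad. J. Math. \textbf{5} (1953), 129--173.

\bibitem{HR} E. Hewitt and K. A. Ross, \emph{Abstract harmonic analysis I}, Springer, Berlin, 1963.

\bibitem{IPU} N. I\c{s}\i k, J. Pym and A. \"Ulger, \emph{The second dual of the group algebra of a compact group}, J. London Math. Soc. (2) \textbf{35} (1987), 135--148.

\bibitem{LL} A. T.-M. Lau and V. Losert, \emph{On the second conjugate algebra of $L_1(G)$ of a locally compact group}, J. London Math. Soc. (2) \textbf{37} (1988), 464--470.

\bibitem{LU} A. T.-M. Lau and A. \"Ulger, \emph{Topological centers of certain dual algebras}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1191--1212.

\bibitem{LNPS} V. Losert, M. Neufang, J. Pachl and J. Stepr\=ans, \emph{Proof of the Ghahramani--Lau conjecture}, Adv. Math. \textbf{290} (2016), 709--738.

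\bibitem{MN} P. Meyer-Nieberg, \emph{Banach lattices}, Springer, Berlin, 1991.

\bibitem{N08} M. Neufang, \emph{On the topological centre problem for weighted convolution algebras and semigroup compactifications}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1831--1839.

\bibitem{N09} M. Neufang, \emph{On one-sided strong Arens irregularity}, Arch. Math. (Basel) \textbf{92} (2009), 519--524.

\bibitem{Sion} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. \textbf{8} (1958), 171--176.

\bibitem{Stokke} R. Stokke, \emph{On Beurling measure algebras}, Comment. Math. Univ. Carolin. \textbf{63} (2022), 169--187.

\bibitem{White} J. T. White, \emph{Radicals of biduals of Beurling algebras can be different for the two Arens products}, arXiv:2602.02764.

\bibitem{Wh} R. Whitley, \emph{Projecting $m$ onto $c_0$}, Amer. Math. Monthly \textbf{73} (1966), 285--286.

\end{thebibliography}

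\end{document}
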